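\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{thmmain}{Theorem \ref{thm_main}}
\newtheorem*{thmform}{Theorem \ref{thm_form}}

\newcommand{\VPC}{\mathrm{VPC}}
\newcommand{\m}{^{-1}}
\newcommand{\es}{\emptyset}
\newcommand{\bo}{\partial}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calx}{\mathcal{X}}
\newcommand{\bbH}{\mathbb{H}}

\begin{document}

\title{A short proof that Scott and Swarup's regular neighbourhood is a tree of cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Guirardel and Levitt, the regular neighbourhood of the almost invariant sets over virtually polycyclic subgroups of a given length is a subdivision of the tree of cylinders of a JSJ tree. We give a shorter proof. It represents each of these sets by a union of directions at one vertex of the tree of cylinders, so that crossing and betweenness can be read off from that tree.
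\end{abstract}

\section{Introduction}

A group is $\VPC_n$ if it is virtually polycyclic of Hirsch length $n$, and $\VPC_{<n}$ if it is $\VPC_k$ for some $k<n$. Scott and Swarup \cite{SS} associate to a finitely presented group $G$ a canonical splitting, the \emph{regular neighbourhood} of its almost invariant sets over $\VPC_n$ subgroups. Their model is the characteristic submanifold of a $3$-manifold, with almost invariant sets in the role of immersed tori.

Ordinary JSJ theory \cite{DSa,GLjsj} deals only with splittings, which play the role of embedded tori. It yields a tree that is well defined up to deformation. Grouping together the edges with commensurable stabilizers turns this tree into a canonical one, the \emph{tree of cylinders} \cite{GLcyl}. Guirardel and Levitt proved that the two constructions agree.

\begin{thmmain}[\cite{GL}]
Let $n\ge1$, and let $G$ be a finitely presented group which is not $\VPC_{n+1}$ and has no splitting over a $\VPC_{<n}$ subgroup. Let $T_c$ be the tree of cylinders, for commensurability, of a JSJ tree $T$ over $\VPC_n$ subgroups. Then the regular neighbourhood of the family of all almost invariant sets over $\VPC_n$ subgroups is equivariantly isomorphic to a subdivision of $T_c$.
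\end{thmmain}

In \cite{GL} the hypothesis is worded as the absence of splittings over $\VPC_{n-1}$ subgroups. It has to be read as covering smaller lengths too, as it does in the results of \cite{DS,SS} used there.

The proof in \cite{GL} has two parts. One classifies almost invariant sets. It uses Scott and Swarup's results on enclosing, coends and symmetry of strong crossing, the finiteness of intersection numbers, and the splitting theorems of \cite{DR,DS} applied inside vertex groups. The other part computes betweenness by a case analysis of subforests of $T$, which is then extended to quadratically hanging (QH) vertices.

The proof given here needs none of these steps. It rests on a normal form. Fix a suitable point $x_0$ inside an edge of $T_c$, and call \emph{sector} at $p$ a union of some, but not all, components of $T_c\setminus\{p\}$.

\begin{thmform}[short form]
If $T_c$ is not a point, every non-trivial almost invariant set over a $\VPC_n$ subgroup is equivalent to $\{g\mid gx_0\in D\}$ for a sector $D$ at a vertex of $T_c$.
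\end{thmform}

With these representatives, computing the regular neighbourhood amounts to comparing sectors in a tree. This is done in Section \ref{sec_sectors}, with one betweenness argument for all types of vertices. The normal form is proved in Section \ref{sec_vpc}. Its source is one disjointness lemma (Lemma \ref{lem_disj}), applied three times. Like \cite{GL}, we quote the algebraic torus theorem and the basic facts on QH vertices of JSJ trees. We also quote two textbook theorems on nested sets from \cite{DD}. These results are stated in Subsections \ref{sec_QH} and \ref{sec_quoted}.

Several ideas are borrowed. Lemma \ref{lem_disj} is a version of a lemma of Kropholler \cite{K}; compare \cite[Proposition 13.5]{SS}. Looking for splittings in the Boolean algebra generated by the translates of a set under a commensurator is the method of Dunwoody and Roller \cite{DR}; see also \cite{Du}. Representatives for which almost inclusion is true inclusion appear in \cite{NSSS,SS2} under the name of very good position. From \cite{GL} we take the plan of placing cross-connected components at points of $T_c$, the sets associated to half-planes, and the trick in Lemma \ref{lem_bool}. What is new is the normal form on $T_c$, and the use of right-invariant sets to obtain it directly.

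\section{Preliminaries}

Throughout, $n\ge1$ and $G$ is a finitely generated group with no splitting over a $\VPC_{<n}$ subgroup. Recall that a subgroup of a $\VPC_n$ group either has finite index and is $\VPC_n$, or is $\VPC_{<n}$.

\subsection{Trees and their cylinders}

Unless we say otherwise, a \emph{tree} is a simplicial tree, possibly a point, on which $G$ acts minimally, without inversions, and with $\VPC_n$ edge stabilizers. An edge $e$ oriented from $u$ to $u'$ defines the \emph{half-tree} $T_e$, the component of $T\setminus\{u\}$ containing $u'$. By minimality, $T/G$ is finite and each half-tree contains an unbounded part of every orbit. If $A$ is a set of vertices in a graph, $\delta A$ is the set of edges with exactly one endpoint in $A$.

The edges of $T$ with stabilizer in a given commensurability class form a subtree $Y$, called a \emph{cylinder}. Its \emph{boundary} $\bo Y$ is the set of its vertices that also lie in another cylinder. The \emph{tree of cylinders} $T_c$ has one vertex for each cylinder and one for each boundary point, with an edge $(u,Y)$ whenever $u\in\bo Y$. It is a simplicial tree with a minimal action of $G$ \cite{GLcyl}, but its edge stabilizers need not be $\VPC_n$. It is a point when $T$ has at most one cylinder.

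\subsection{Almost invariant sets}

For subsets of $G$, we write $X^*$ for the complement and $X+X'$ for the symmetric difference. A set is \emph{$H$-finite} if finitely many cosets $Hg$ cover it. A set $X$ is \emph{almost invariant over $H$} if $HX=X$ and $X+Xs$ is $H$-finite for every $s\in G$. Equivalently, $HX=X$ and $\delta X$ consists of finitely many $H$-orbits of edges of a locally finite Cayley graph. It is \emph{trivial} if $X$ or $X^*$ is $H$-finite, and \emph{equivalent} to $X'$ if $X+X'$ is $H$-finite.

Equivalent non-trivial sets are over commensurable groups \cite[Remark 2.9]{SS}. The equivalence classes of sets over the groups of one commensurability class form a Boolean algebra. For a half-tree $T_e$ and a base point $x\in T$, the set $\{g\mid gx\in T_e\}$ is a non-trivial almost invariant set over $G_e$, whose class does not depend on $x$.

We record three elementary facts. In the last two, $X$ is almost invariant over $H$.
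\begin{itemize}
\item[(A1)] A set which is both $H$-finite and $K$-finite is $(H\cap K)$-finite. If $gK$ is $H$-finite, then $gKg\m$ is virtually contained in $H$.
\item[(A2)] If $K\cap X$ is $H$-finite, so is $E\cap Xs$ for every $K$-finite set $E$ and every $s\in G$. Indeed $Kg\cap Xs=(K\cap Xsg\m)g$.
\item[(A3)] Only finitely many translates $gX$ separate two given elements $x,y$, since this forces $g\m\in Xx\m+Xy\m$. If $X\ne\es,G$, the stabilizer of $X$ contains $H$ with finite index, since it preserves a non-empty $H$-finite set $X+Xs$.
\end{itemize}

\subsection{Crossing and regular neighbourhoods}

Let $X,X'$ be non-trivial almost invariant sets over $H,H'$. Their four \emph{corners} are the intersections of $X$ or $X^*$ with $X'$ or $X'^*$. A corner is $H$-finite if and only if it is $H'$-finite \cite{Sc}, and is then called \emph{small}. The sets \emph{cross} if no corner is small. These notions depend only on equivalence classes.

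Let $\calx$ be a $G$-invariant family of non-trivial sets, closed under complementation. Crossing, equivalence and complementation generate an equivalence relation on $\calx$, whose classes are the \emph{cross-connected components} (CCCs). Given three distinct CCCs, $C_2$ is \emph{between} $C_1$ and $C_3$ if there are almost invariant sets $X_1\subset X_2\subset X_3$ with $X_i$ equivalent to a member of $C_i$. A \emph{star} is a maximal set of at least two CCCs, no two of which have a CCC between them. The \emph{regular neighbourhood} of $\calx$ is the incidence graph of CCCs and stars \cite{SS,GL}. By convention it is a point if $\calx$ is empty.

In a Boolean algebra, say that two elements cross if their four corners are non-zero. Call $a$ \emph{thick} if neither $a$ nor $a^*$ is zero or an atom.

\begin{lem}\label{lem_bool}
Two thick elements which do not cross are both crossed by a third thick element.
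\end{lem}

\begin{proof}
After taking complements, the two elements satisfy $a\wedge b=0$. Choose $0<a_1<a$ and $0<b_1<b$. Then $a_1\vee b_1$ crosses $a$ and $b$, and is therefore thick.
\end{proof}

\subsection{Quadratically hanging vertices}\label{sec_QH}

Let $v$ be a vertex of a tree. Suppose that $G_v$ maps, with $\VPC_{n-1}$ kernel, onto the fundamental group of a compact hyperbolic $2$-orbifold with geodesic, possibly empty, boundary. Then $G_v$ acts on $\bbH^2$, and the lifts of the boundary are the \emph{boundary lines}.

A $\VPC_n$ subgroup of $G_v$ has two-ended image, so it has an \emph{axis}. Two such subgroups are commensurable exactly when their axes coincide. The subgroup is \emph{peripheral} if its axis is a boundary line. Otherwise it is \emph{non-peripheral} and its axis is \emph{interior}. The vertex $v$ is \emph{QH} if all incident edge stabilizers are peripheral. In this case no non-peripheral subgroup fixes an edge. We use three standard facts.
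\begin{itemize}
\item[(Q1)] Every boundary line is the axis of an incident edge stabilizer. Otherwise an essential arc in the orbifold would split $G$ over a $\VPC_{n-1}$ subgroup \cite[Section 5]{GLjsj}. So the cylinders containing $v$ correspond bijectively to the boundary lines. If the tree is not a point, there are infinitely many.
\item[(Q2)] Distinct axes have no common endpoint, and the translates of an axis form a locally finite family.
\item[(Q3)] Any two interior axes are crossed by a common interior axis, and any two boundary lines are separated by an interior axis. Both statements follow from the density of pairs of endpoints of axes among pairs of limit points.
\end{itemize}

\section{Regular neighbourhoods of sectors}\label{sec_sectors}

In this section $T$ is any tree with at least two cylinders. We define a family of almost invariant sets, assign to each a position in $T_c$, and show that positions determine CCCs and betweenness.

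\subsection{Sets carried by a vertex}

Choose an edge $(v_0,Y_0)$ of $T_c$, and let $x_0$ be its point at distance $1/3$ from $v_0$. For $D\subset T_c$ put
$$X_D=\{g\in G\mid gx_0\in D\}.$$
Let $p$ be a vertex of $T_c$ or the midpoint of an edge. A \emph{direction} at $p$ is a component of $T_c\setminus\{p\}$. A \emph{sector} at $p$ is a union $D$ of some, but not all, directions at $p$. The other directions form a sector $D^*$, and $X_{D^*}=X_D^*$.
\begin{itemize}
\item[(S1)] If $D$ contains a direction and $H$ fixes a point of $T_c$, then $X_D$ is not $H$-finite. Indeed $X_Dx_0$ is unbounded, by minimality.
\item[(S2)] The directions at a cylinder $Y$ correspond to the points of $\bo Y$. For $U\subset\bo Y$, write $X_U$ for the set $X_D$ given by the corresponding union of directions. Then $g\in X_U$ if and only if the projection of $gv_0$ to $Y$ lies in $U$. So if $A$ is a set of vertices of $T$ with $\delta A\subset Y$, then $\{g\mid gv_0\in A\}=X_{A\cap\bo Y}$.
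\end{itemize}

\begin{dfn}
Let $D$ be a sector at a vertex $p$ of $T_c$. The set $X_D$ is \emph{carried by $p$} if it is almost invariant over a $\VPC_n$ subgroup $H$, and either
\begin{itemize}
\item $p$ is a cylinder whose edge stabilizers are commensurable with $H$, or
\item $p$ is a QH vertex of $T$ and $H$ is a non-peripheral subgroup of $G_p$.
\end{itemize}
The family of all such sets is denoted by $\calx(T)$.
\end{dfn}

\begin{thm}\label{thm_sectors}
The regular neighbourhood of $\calx(T)$ is equivariantly isomorphic to a subdivision of $T_c$.
\end{thm}

In both cases of the definition $H$ fixes $p$, so $X_D$ is non-trivial by (S1). Its equivalence class determines the commensurability class of $H$, hence $p$, hence $D$ by (S1) again.

We define the \emph{position} of $X_D$ to be $p$, with one exception. If $p$ is a cylinder $Y$ with $|\bo Y|\ge3$, and $X_D$ or $X_D^*$ equals $X_{\{u\}}$ for some $u\in\bo Y$, the position is the midpoint of the edge $(u,Y)$. By the choice of $x_0$, every member of $\calx(T)$ can then be written as $X_D$ with $D$ a sector at its position. From now on we always write it in this way.

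Let $\calh\subset T_c$ be the set of positions. The next two subsections prove the following statement.

\begin{prop}\label{prop_pos}
\begin{enumerate}
\item Sets with the same position lie in the same CCC.
\item Any two directions at a point $p\in\calh$ are separated by a sector $D$ such that $X_D\in\calx(T)$ has position $p$.
\item Every closed edge of $T_c$ meets $\calh$.
\end{enumerate}
\end{prop}

\subsection{Cylinders}

Let $Y$ be a cylinder; by minimality $|\bo Y|\ge2$. Consider the subsets $U\subset\bo Y$ for which $X_U$ is almost invariant over a group commensurable with the edge stabilizers of $Y$. They form a Boolean algebra $\cala$. Applying (S2) to half-trees shows that $\cala$ separates the points of $\bo Y$, so its atoms are singletons. By (S1), $X_U$ crosses $X_{U'}$ exactly when $U$ crosses $U'$ in $\cala$.

If $|\bo Y|\le3$, then $\cala$ contains every subset. So $Y\in\calh$ when $|\bo Y|=2$, and the three adjacent midpoints, but not $Y$, lie in $\calh$ when $|\bo Y|=3$. Assertions 1 and 2 are clear at a midpoint, and at a cylinder with $|\bo Y|=2$, since such a point has only two sectors.

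If $|\bo Y|\ge4$, the sets with position $Y$ are the $X_U$ with $U$ thick, and Assertion 1 is Lemma \ref{lem_bool}. Given $u_1\ne u_2$ in $\bo Y$, pick two further points $u_3,u_4$ and disjoint sets $U_i\in\cala$ with $u_i\in U_i$. Then $U_1\cup U_3$ is thick and separates $u_1$ from $u_2$. This gives Assertion 2 and shows that $Y\in\calh$. Assertion 3 is now proved in all cases.

\subsection{QH vertices}

Let $v$ be a QH vertex of $T$. By (Q1), the directions at $v$ in $T_c$ correspond to boundary lines. For $g\in G$, let $r(g)$ be the line of the direction containing $gx_0$.

We shall later need the case where $T$ is reduced to a QH vertex $v$, so we allow it in this subsection. In that case we put $r(g)=\{go\}$, where $o\in\bbH^2$ lies on no axis. In both cases $r$ is $G_v$-equivariant.

For a half-plane $P$ bounded by an interior axis $\gamma$, put $X_P=\{g\mid r(g)\subset P\}$. The stabilizer $H_P$ of $P$ in $G_v$ is a non-peripheral $\VPC_n$ subgroup.

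\begin{lem}\label{lem_plane}
Each $X_P$ is a non-trivial almost invariant set over $H_P$. Any two non-trivial almost invariant sets over non-peripheral subgroups of $G_v$ are both crossed by some $X_P$.
\end{lem}

\begin{proof}
Fix $s\in G$, and suppose that $\gamma$ separates $r(g)$ from $r(gs)$. Then $g$ lies in one of finitely many cosets $G_vg_i$: either $G=G_v$, or $g\m v$ is a vertex of $[x_0,sx_0]$. Write $g=ag_i$. The line $a\m\gamma$ meets a fixed compact arc joining $r(g_i)$ to $r(g_is)$. By (Q2), the possible elements $a$ form an $H_P$-finite set. So $X_P$ is almost invariant.

Let $h\in G_v$ act as a translation whose axis crosses $\gamma$, and let $g\in G$. As $k\to\pm\infty$, the sets $r(h^kg)=h^kr(g)$ converge to the two endpoints of the axis of $h$. So they go arbitrarily far from $\gamma$ on both sides. Since the distance from $r(\cdot)$ to $\gamma$ is bounded on $H_P$-finite sets, neither $\langle h\rangle g\cap X_P$ nor $\langle h\rangle g\cap X_P^*$ is $H_P$-finite.

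Thus $X_P$ is non-trivial. Moreover it crosses every non-trivial set $X$ over a subgroup $H\subset G_v$ whose axis crosses $\gamma$: take $h\in H$, and take $g$ first in $X$, then in $X^*$. We conclude by (Q3).
\end{proof}

When $T$ is not a point, the sets $X_P$ are carried by $v$. Assertion 1 at $v$ follows from the lemma, and Assertion 2 from (Q3). This completes the proof of Proposition \ref{prop_pos}.

\subsection{Proof of Theorem \ref{thm_sectors}}

Let $X_D,X_{D'}\in\calx(T)$ have distinct positions $p,p'$. We claim that
\begin{equation}\label{eq_small}
X_D\cap X_{D'}\text{ is small}\iff p'\notin D\text{ and }p\notin D'\iff D\cap D'=\es .
\end{equation}
The second equivalence is clear in a tree. Exactly one of the four corners satisfies the middle condition, and that corner is empty. If another corner were small, one of the two sets would be trivial, or $X_D$ would be equivalent to $X_{D'}$ or $X_{D'}^*$. The latter is impossible as $p\ne p'$. This proves \eqref{eq_small}.

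In particular, sets with distinct positions do not cross. By Assertion 1 of Proposition \ref{prop_pos}, position is an equivariant bijection from the set of CCCs to $\calh$.

Let $C_1,C_2,C_3$ be distinct CCCs, with positions $p_1,p_2,p_3$. If $C_2$ is between $C_1$ and $C_3$, there are $X_{D_i}\in C_i$ such that $X_{D_1}\cap X_{D_2}^*$ and $X_{D_2}\cap X_{D_3}^*$ are small. By \eqref{eq_small}, $p_1\in D_2$ and $p_3\notin D_2$, so $p_2\in[p_1,p_3]$.

Conversely, suppose $p_2\in[p_1,p_3]$. Assertion 2 gives $X_{D_2}\in C_2$ with $p_1\in D_2$ and $p_3\notin D_2$. Choose $X_{D_1}\in C_1$ with $p_2\notin D_1$, and $X_{D_3}\in C_3$ with $p_2\in D_3$. Then $X_{D_1}\subset X_{D_2}\subset X_{D_3}$ by \eqref{eq_small}. So betweenness of CCCs is betweenness in $T_c$.

It remains to find the stars. If no two points of a subset of $\calh$ are separated by a point of $\calh$, the open segments joining them have a connected union which misses $\calh$. Hence the stars are the boundaries of the components of $T_c\setminus\calh$; each such boundary has at least two points because $T_c$ has no vertex of valence $1$. By Assertion 3, each component contains at most one vertex of $T_c$. Place its star at this vertex if there is one, and at the midpoint of the component otherwise. This identifies the regular neighbourhood equivariantly with a subdivision of $T_c$. \qed

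\section{Almost invariant sets over $\VPC_n$ subgroups}\label{sec_vpc}

We now assume also that $G$ is finitely presented and is not $\VPC_{n+1}$. A subgroup is \emph{universally elliptic} if it fixes a point in every tree. We fix a \emph{JSJ tree} $T$. This means that its edge stabilizers are universally elliptic, and that $T$ maps equivariantly to every other tree with this property.

\begin{thm}\label{thm_main}
The regular neighbourhood of the family of all almost invariant sets over $\VPC_n$ subgroups is equivariantly isomorphic to a subdivision of $T_c$.
\end{thm}

Apart from two degenerate cases, this follows from Theorem \ref{thm_sectors} and the normal form.

\begin{thm}\label{thm_form}
If $T$ has at least two cylinders, every non-trivial almost invariant set over a $\VPC_n$ subgroup is equivalent to a set carried by a vertex of $T_c$.
\end{thm}

If there is no non-trivial almost invariant set over a $\VPC_n$ subgroup, then $T$ is a point and there is nothing to prove. So we assume that there is one.

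An almost invariant set $X$ over $H$ \emph{cuts} a subgroup $K$ if neither $K\cap X$ nor $K\cap X^*$ is $H$-finite. If $X'$ is a non-trivial set over $K$, this says that $X'$ crosses $X$ strongly in the sense of \cite{SS}. A $\VPC_n$ subgroup is \emph{cut} if some almost invariant set over a $\VPC_n$ subgroup cuts it, and \emph{uncut} otherwise. By (A2), this property is invariant under commensurability and conjugation. An uncut subgroup is universally elliptic: otherwise it would contain a hyperbolic element in some tree, and the set defined by an edge of the axis would cut it.

\subsection{Quoted results}\label{sec_quoted}

The first two results make up the algebraic torus theorem of Dunwoody and Swenson.
\begin{itemize}
\item[(T1)] Let $k$ be least such that a given finitely generated group has a non-trivial almost invariant set over a $\VPC_k$ subgroup. Then the group splits over a $\VPC_k$ subgroup, or is $\VPC_{k+1}$, or maps onto a non-elementary Fuchsian group with $\VPC_{k-1}$ kernel. See \cite{DS}, and \cite{St} for $k=0$.
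\item[(T2)] Let $G$ be as above. If a non-trivial almost invariant set over a $\VPC_n$ subgroup $H$ crosses another such set strongly, then $H$ is a non-peripheral subgroup of a QH vertex stabilizer of some tree. This is \cite[Proposition 4.11]{DS}, in the form in which \cite{GL} uses it.
\end{itemize}
From JSJ theory we need the following, for $G$ and $T$ as above.
\begin{itemize}
\item[(J1)] A vertex of $T$ whose stabilizer is neither universally elliptic nor virtually polycyclic is QH \cite{DSa}, \cite[Section 6]{GLjsj}.
\item[(J2)] A QH vertex stabilizer of any tree fixes a vertex of $T$ \cite[Section 5]{GLjsj}.
\end{itemize}
Finally, call two sets \emph{nested} if one of their corners is empty.
\begin{itemize}
\item[(D1)] If a group acts on a connected graph, the Boolean algebra of vertex sets $A$ with $\delta A$ finite is generated by an invariant family of pairwise nested sets \cite[Theorem II.2.20]{DD}.
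\item[(D2)] Let $B\ne\es,G$ be a subset of $G$ which is nested with all its translates $gB$. Suppose that only finitely many translates separate any two elements of $G$. Then $G$ acts without inversions on a simplicial tree $S$, not necessarily minimal, with edge stabilizers conjugate to the stabilizer of $B$. Moreover $B=\{g\mid gs_0\in S_\epsilon\}$ for a vertex $s_0$ and an edge $\epsilon$ having the same stabilizer as $B$. This is \cite[Theorem II.1.5]{DD}, after subdivision.
\end{itemize}

\begin{lem}\label{lem_low}
Every almost invariant subset of $G$ over a $\VPC_{<n}$ subgroup is trivial.
\end{lem}

\begin{proof}
Otherwise (T1) applies with $k<n$, and its first alternative is excluded. In the other two, no $\VPC_n$ subgroup has infinite index. This contradicts the existence of a non-trivial set over such a subgroup.
\end{proof}

\subsection{Right-invariant sets}

\begin{lem}\label{lem_right}
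Let $X$ be almost invariant over a $\VPC_n$ subgroup $H$, and let $K$ be an uncut $\VPC_n$ subgroup. Then $X$ is equivalent to an almost invariant set $X'$ over $H$ with $X'K=X'$.
\end{lem}

\begin{proof}
Let $k_1,\dots,k_m$ generate $K$. A coset $gK$ which meets both $X$ and $X^*$ meets one of the $H$-finite sets $X+Xk_i$. So these cosets fill finitely many double cosets $HgK$. Since $g\m X$ does not cut $K$, one of $HgK\cap X$ and $HgK\cap X^*$ is $H$-finite. Remove it from $X$ in the first case, and add it to $X$ in the second.
\end{proof}

\begin{lem}\label{lem_disj}
Let $X,X'$ be almost invariant over non-commensurable $\VPC_n$ subgroups $H,H'$. Suppose that $XK=X$ and $X'K=X'$ for some $\VPC_n$ subgroup $K$. If $H\cap X'$ is $H'$-finite and $H'\cap X$ is $H$-finite, then $X\cap X'=\es$.
\end{lem}

\begin{proof}
The set $I=X\cap X'$ is invariant under the $\VPC_{<n}$ group $L=H\cap H'$. For $s\in G$ we have
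$$Is\setminus I\subset\bigl((Xs\setminus X)\cap X's\bigr)\cup\bigl((X's\setminus X')\cap Xs\bigr).$$
By (A2), both terms are $H$-finite and $H'$-finite, hence $L$-finite. The same holds for $I\setminus Is=(Is\m\setminus I)s$. So $I$ is almost invariant over $L$, and is trivial by Lemma \ref{lem_low}.

Now $I$ and $I^*$ are unions of cosets $gK$, and no such coset is $L$-finite, by (A1). So $I=\es$ or $I=G$. The latter would make $H$ an $H'$-finite set, which it is not.
\end{proof}

\subsection{Cut subgroups}

\begin{prop}\label{prop_cut}
Let $H$ be a cut $\VPC_n$ subgroup over which there is a non-trivial almost invariant set. Then $H$ is a non-peripheral subgroup of a QH vertex stabilizer of $T$. In particular, the edge stabilizers of $T$ are uncut.
\end{prop}

\begin{proof}
By (T2), $H$ is non-peripheral in the stabilizer $W$ of a QH vertex $w$ of some tree $T'$. By (J2), $W$ fixes a vertex $v$ of $T$.

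We claim that no non-peripheral subgroup $K$ of $W$ fixes an edge $e$ of $T$. Suppose one does. Orient $e$ away from $v$, and orient each edge $f$ of $T'$ at $w$ away from $w$. Put
$$Z=\{g\mid gv\in T_e\},\qquad Z_f=\{g\mid gw\in T'_f\}.$$
These sets are almost invariant over $K$ and $G_f$, which are non-commensurable subgroups of $W$. They are right-invariant under $W$ and disjoint from $W$. Lemma \ref{lem_disj} gives $Z\cap Z_f=\es$ for every $f$. Since $W$ and the sets $Z_f$ cover $G$, the set $Z$ is empty, contrary to the minimality of $T$. This proves the claim.

The group $W$ is not virtually polycyclic, so it fixes only $w$ in $T'$. If $G_v$ is universally elliptic, it follows that $G_v=W$, and $v$ is QH by the claim. Otherwise $v$ is QH by (J1). By the claim, $H$ is commensurable with no edge stabilizer of $T$. So it is non-peripheral in $G_v$ by (Q1).
\end{proof}

\subsection{Uncut subgroups}

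Here $v_0$ is any vertex of $T$.

\begin{prop}\label{prop_uncut}
An almost invariant set $X$ over an uncut $\VPC_n$ subgroup $H$ is equivalent to $\{g\mid gv_0\in A\}$, where $A$ is a set of vertices of $T$ and $\delta A$ is a finite set of edges with stabilizers commensurable with $H$.
\end{prop}

\begin{proof}
By Lemma \ref{lem_right} we may assume $XH=X$. Let $N$ be the commensurator of $H$. Write $g\approx g'$ if no translate $\nu X$ with $\nu\in N$ separates $g$ from $g'$. Then $gh\approx g$ for $h\in H$. Take a locally finite Cayley graph of $G$, identify equivalent vertices, and discard loops and repeated edges. This gives a connected graph $\Delta$ with an action of $N$.

\smallskip
$\bullet$ \emph{The $H$-orbits in $\Delta$ are finite.} The class of $g$ is determined by the set $\calf$ of translates $\nu X$ separating $1$ from $g$, which is finite by (A3). A finite index subgroup of $H$ preserves each member of $\calf$. For $h$ in this subgroup, $\calf$ is also the set of translates separating $h$ from $hg$. As $h\approx1$, we get $hg\approx g$.

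It follows that the image $\bar X$ of $X$ in $\Delta$ has $\delta\bar X$ finite. By (D1), $X$ is a Boolean combination of finitely many sets $B\ne\es,G$, each of which is the preimage of a set $\bar B$ with $\delta\bar B$ finite and is nested with its $N$-translates. The conclusion of the proposition is stable under Boolean operations, so it suffices to prove it for such a set $B$. Note that $BH=B$.

\smallskip
$\bullet$ \emph{The set $B$ comes from a splitting.} A finite index subgroup $H_1\subset H$ fixes the endpoints of the edges of $\delta\bar B$, so it preserves $B$. The endpoints of each of these finitely many edges are separated by some $\nu X$. So $\delta B$ lies in a finite union of sets $\delta(\nu X)$, and $B$ is almost invariant over $H_1$.

If $g\notin N$, the groups $H_1$ and $gH_1g\m$ are uncut and not commensurable. So Lemma \ref{lem_disj}, with $K=H$, applies to one of $B,B^*$ and one of $gB,gB^*$. Thus $B$ is nested with all its translates. By (A3) and (D2), we have $B=\{g\mid gs_0\in S_\epsilon\}$ for an action on a simplicial tree $S$, with $G_\epsilon$ commensurable with $H$ and all edge stabilizers conjugate to $G_\epsilon$.

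\smallskip
$\bullet$ \emph{Back to $T$.} The edge stabilizers of $S$ are uncut, hence universally elliptic. So there is an equivariant map $\phi$ from the vertices of $T$ to those of the minimal subtree of $S$. Put $A=\phi\m(S_\epsilon)$. Changing the base point from $s_0$ to $\phi(v_0)$ shows that $B$ is equivalent to $\{g\mid gv_0\in A\}$.

An edge $e=uu'$ lies in $\delta A$ exactly when $\epsilon\subset[\phi(u),\phi(u')]$. Then $G_e\subset G_\epsilon$, necessarily with finite index. Since $T/G$ is finite, these edges form finitely many $G_\epsilon$-orbits, and each orbit is finite.
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{thm_form}]
Let $X$ be non-trivial over $H$. If $H$ is uncut, Proposition \ref{prop_uncut} and (S2) show that $X$ is equivalent to a set carried by the cylinder containing $\delta A$.

If $H$ is cut, it is non-peripheral in $G_v$ for a QH vertex $v$ of $T$, by Proposition \ref{prop_cut}. Let $m_0$ be the midpoint of an edge of $Y_0$, and let $K$ be its stabilizer. As $K$ is uncut, we may assume $XK=X$ by Lemma \ref{lem_right}. Orient the edges $f$ at $v$ away from $v$. The sets $Z_f=\{g\mid gm_0\in T_f\}$ partition $G$ and satisfy $Z_fK=Z_f$.

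We apply Lemma \ref{lem_disj} to $Z_f$ and to $X$ or $X^*$. The groups $H$ and $G_f$ are not commensurable. Since $H$ fixes $v$, the set $H\cap Z_f$ lies in a single coset of $G_f$. Since $G_f$ is uncut, one of $G_f\cap X^*$ and $G_f\cap X$ is $H$-finite. We get $Z_f\subset X$ in the first case, and $Z_f\subset X^*$ in the second.

By (A2), the case that occurs depends only on the cylinder $Y$ containing $f$. The union of the $Z_f$ with $f\subset Y$ is the set of $g$ such that $gx_0$ lies in the direction of $Y$ at $v$. Hence $X=X_D$ for a sector $D$ at $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
If $T$ has at least two cylinders, apply Theorems \ref{thm_form} and \ref{thm_sectors}. Otherwise $T_c$ is a point, and we must show that there is only one CCC.

Suppose $T$ is a point $v$. By Proposition \ref{prop_uncut}, every non-trivial set is over a cut subgroup. By Proposition \ref{prop_cut}, $v$ is QH and these subgroups are non-peripheral. Lemma \ref{lem_plane} then gives the result.

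Suppose $T$ is a single cylinder. It has no QH vertex, by (Q1). So, by Propositions \ref{prop_cut} and \ref{prop_uncut}, every non-trivial set is over a group commensurable with the edge stabilizers, and is equivalent to some $\{g\mid gv_0\in A\}$ with $\delta A$ finite. The classes of these sets are the non-trivial elements of one Boolean algebra. By Lemma \ref{lem_bool}, it suffices to show that this algebra has no atom.

If $A$ were finite, its vertices would have finite valence. Their stabilizers would then be commensurable with the edge stabilizers, and the set would be trivial. So $A$ contains a vertex outside the convex hull of $\delta A$, and hence all vertices of some half-tree. As $G$ is not $\VPC_{n+1}$, the tree $T$ is not a line, so this half-tree contains two disjoint half-trees. They define disjoint non-trivial subsets of $\{g\mid gv_0\in A\}$, whose class is therefore not an atom.
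\end{proof}

\end{document}
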